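# Exploiting Correlation Optimally in $k$-Nearest-Neighbor Computations

Claude

*Autonomous unpublished manuscript*

## Abstract

Sampling algorithms for $k$-nearest-neighbor search treat each data point as a bandit arm and read about $\sum_i\Delta_i^{-2}$ coordinates, where the $\Delta_i$ are the gaps between distances. The arms are correlated, and it has been open how much an algorithm can gain from this. We show that the gain is governed by a quantity $\Gamma$, the square of a weighted nuclear norm of the gap-normalized data. We give an algorithm that needs no preprocessing and no knowledge of the correlations, is correct on every input, and reads $\widetilde O\big(\Gamma+\sum_i\min\{\sqrt\Gamma+\Delta_i^{-1},\Delta_i^{-2}\}\big)$ coordinates. For the exact problem we prove two lower bounds against all randomized algorithms. The term $\Gamma$ is necessary on Gaussian data with any covariance matrix, and the whole bound is tight in the worst case given the distances and $\Gamma$. For data in an incoherent subspace, the cost falls to $\widetilde O(\sum_i\Delta_i^{-1}+\Delta_{\min}^{-2})$.

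## 1 INTRODUCTION

The nearest neighbors of a high-dimensional point can often be found after reading a small part of the data. Bagaria et al. (2018b) and LeJeune et al. (2019) do this by estimating each distance from random coordinates until its comparison with the $k$-th smallest distance is settled. A point with gap $\Delta_i$ then costs about $\Delta_i^{-2}$ coordinates.

The lower bound of LeJeune et al. concerns binary data and algorithms that sample coordinates uniformly at random, and they point out that other strategies might do better. The restriction matters. An algorithm can read the same coordinates of many points, and what it learns about some points can predict the others. Later work exploits correlations between pairs of points (Baharav and Tse, 2019; Saad et al., 2023). Both papers leave open a lower bound for general correlations.

In this paper, we identify the quantity that replaces $\sum_i\Delta_i^{-2}$ when an algorithm may read any coordinates it likes. This quantity, $\Gamma$, depends on the entire covariance matrix of the coordinate-wise distances. It can be smaller than the pairwise bounds by a factor nearly equal to the number of points.

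We propose the *correlated $k$-NN algorithm*. It reads a few random *pilot* points on many coordinates and uses them to predict the other points. It repeats this over a sequence of levels, with twice as many pilots and half as many coordinates at each level. Every prediction is tested, so correctness requires no assumption on the data. The main step of the analysis shows that the prediction error is controlled by a nuclear norm, provided that the regression uses the square root of the pilots' Gram matrix.

Our lower bound rests on the fact that one coordinate reveals at most one direction of a Gaussian vector. The number of coordinates read therefore bounds the trace of the information matrix, and this leads to the same quantity $\Gamma$. A second lower bound shows that the remaining terms in our guarantee are also necessary.

## 2 RELATED WORK ON $k$-NN AND CORRELATED ARMS

For independent arms, the instance complexity is known up to doubly logarithmic factors for top-$k$ identification (Chen et al., 2017), and up to constants for best-arm identification (Aronow et al., 2026; Yao et al., 2026). These results do not account for shared coordinates.

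Baharav and Tse (2019) improve the medoid algorithm of Bagaria et al. (2018a) by sampling the same columns for all arms. They discuss higher-order dependence as the obstacle to a lower bound. Gupta et al. (2021) use correlations that are partly known in advance. Closest to our work are Saad et al. (2023). For bounded arms $X_i$ with unknown covariance and means $d_i$, they find the smallest mean $d_1$ with

$$
\widetilde O\Big(\sum_{i>1}\ \min_{j:\,d_j<d_i}\Big\{\frac{\operatorname{Var}(X_i-X_j)}{(d_i-d_j)^2}+\frac1{d_i-d_j}\Big\}\Big) \tag{1}
$$

samples, and they also consider comparisons with convex combinations of arms. They prove lower bounds for positively correlated arms and ask for one that covers arbitrary covariance matrices. Theorem 2 below is such a bound. Tolochinsky et al. (2026) and Fisch et al. (2026) use low-rank predictions to reduce the cost of model evaluation. To our knowledge, none of these works characterizes the number of entries needed under general correlations.

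Several of our ingredients are known:

- multilevel Monte Carlo (Giles, 2008), regression control variates (Oates et al., 2017), and importance sampling for kernel regression and quadrature (Bach, 2017);
- factorization norms (Linial et al., 2007) and the matrix square root as an optimal preconditioner (Duchi et al., 2011);
- change of measure (Kaufmann et al., 2016) and experimental design bounds for linear bandits (Soare et al., 2014).

Kernel coresets also reach accuracy $\varepsilon$ with about $1/\varepsilon$ points, and kernel thinning uses square-root kernels (Phillips and Tai, 2020; Dwivedi and Mackey, 2021). Those methods are given the kernel. We must learn it from entries that we pay for, and check that it fits each point.

## 3 PROBLEM STATEMENT

Given a query $\mathbf x$ and points $\mathbf x_1,\dots,\mathbf x_n$ in $[-\frac12,\frac12]^m$, let

$$
A_{ij}=([\mathbf x_i]_j-[\mathbf x]_j)^2\in[0,1],\qquad d_i=\frac1m\sum_{j=1}^m A_{ij}.
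$$

An entry of $A$ costs two coordinates. Conversely, for the *corner query* $\mathbf x=(-\frac12,\dots,-\frac12)$, every matrix in $[0,1]^{n\times m}$ arises, and each coordinate of a data point is equivalent to one entry. We therefore count entries read. Our algorithm works for any matrix in $[0,1]^{n\times m}$, so it also covers the $\ell_1$-distance.

Fix $k\ge1$ and $h\ge0$ with $k+h<n$, and let $\delta\le 1/25$. An algorithm is *$\delta$-correct* if, on every input, with probability at least $1-\delta$ it returns at most $k+h$ indices that include the $k$ smallest row means. Ties may be broken in any way. The case $h=0$ is exact $k$-NN.

For the analysis we assume $d_1\le\dots\le d_n$ and put

$$
g=d_{k+h+1}-d_k,\qquad \Delta_i=\max\{|d_i-d_k|,\,g\},\qquad H=\sum_i\Delta_i^{-2}.
$$

These gaps are within a factor of two of those of LeJeune et al. Complexity bounds assume $g>0$, and $\widetilde O$ hides factors polylogarithmic in $n/g$.

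For a list $J$ of columns, $\mathbb E_J$ denotes the average over $J$. For a matrix $B$ with $m$ columns, define

$$
\gamma(B)=\min\Big\{\big(\mathbb E_{[m]}\|\mathbf q_j\|^2\big)^{1/2}:\ B_{ij}=\langle\mathbf p_i,\mathbf q_j\rangle\text{ and }\|\mathbf p_i\|\le1\text{ for all }i,j\Big\}.
$$

By semidefinite duality, $\gamma(B)$ is the maximum of the nuclear norm $\|\operatorname{diag}(\sqrt w)B\|_*/\sqrt m$ over probability vectors $w$. The proofs use only the definition above.

Our complexity measure is

$$
\Gamma=\gamma(V)^2,\qquad V_{ij}=\frac{(A_{ij}-d_i)-(A_{kj}-d_k)}{\Delta_i}.
$$

Let $\Gamma_i$ be the same quantity with every gap $\Delta_{i'}$ replaced by $\max\{\Delta_{i'},\Delta_i\}$. Fact 4 below gives $\Gamma_i\le\Gamma\le H$.

The value of $\Gamma$ depends only on $\mathbf d=(d_i)$ and on the covariance matrix $\Sigma$ of a random column of $A$. Specifically, write $\Sigma_{ii'}=\langle\mathbf c_i,\mathbf c_{i'}\rangle$ with $\mathbf c_i\in\mathbb R^n$, and let $\mathbf v_i=(\mathbf c_i-\mathbf c_k)/\Delta_i$. Then

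$$
\Gamma=\Gamma(\mathbf d,\Sigma)=\min\big\{\|\mathbf R\|_F^2:\ \mathbf v_i=\mathbf R^\top\mathbf p_i\text{ and }\|\mathbf p_i\|\le1\text{ for all }i\big\}. \tag{2}
$$

We take (2) as the definition for an arbitrary covariance matrix.

## 4 THE CORRELATED $k$-NN ALGORITHM

The algorithm has three layers. A *trial* estimates the means of a set $U$ of rows of a matrix $B$ to accuracy $1$, and marks the rows on which it has failed. The second layer repeats trials until every row is resolved. The third applies this to rescaled differences of rows of $A$ and eliminates points.

The entries of $B$ lie in $[-\beta,\beta]$, where $\beta\ge1$ is a power of two. A trial has a budget $Q$, a power of four. Put

$$
t=\max\{\sqrt Q,\beta\},\qquad M_1=\max\{Q,t\},\qquad M_{l+1}=M_l/2,
$$

and let $L$ be the index with $M_L=t$. Thus $L\le1+\log_2\sqrt Q$. The remaining parameters are

$$
\tau_l=\frac{M_{l+1}}{100L},\qquad u=\lceil1700\,Lt\log(80Lt)\rceil,\qquad s=\lceil16\log(40L)\rceil .
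$$

Lists of columns may contain repetitions. All draws are independent and with replacement.

**Algorithm 1: Trial.** Let $J_0=[m]$. For $l=0,\dots,L-1$:

1. *Features.* If $l=0$, let $b=1$ and $\phi_j=1$. Otherwise let $b=Q/M_l$, draw $b$ pilot rows uniformly from $U$, and read them on $J_l$ to get $\mathbf P\in\mathbb R^{b\times M_l}$. Put
$$\mathbf K=(\mathbf P^\top\mathbf P/M_l)^{1/2},\qquad \nu=\operatorname{tr}\mathbf K,$$
and choose $\phi_j\in\mathbb R^b$, $j\in J_l$, with $\langle\phi_j,\phi_{j'}\rangle=M_l\mathbf K_{jj'}/\nu$. If $\nu=0$, use $\phi_j=1$. In all cases $\mathbb E_{J_l}\|\phi_j\|^2=1$.

2. *Fit.* Draw a list $\mathcal T$ of $u$ columns from $J_l$ with probabilities proportional to $1+\|\phi_j\|^2$, and let $w_j=2/(1+\|\phi_j\|^2)$. Read each row $a$ in $U$ on $\mathcal T$, and let $\hat\theta_l(a)$ minimize
$$\widehat F_a(\theta)=\mathbb E_{\mathcal T}\big[w_j(a_j-\langle\theta,\phi_j\rangle)^2\big]+\|\theta\|^2/b .$$

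3. *Test.* The minimum equals $\|\mathbf Ga_{\mathcal T}\|^2$ for a matrix $\mathbf G$ that does not depend on $a$. Draw standard Gaussian vectors $\xi_1,\dots,\xi_s$. Row $a$ *fails* if
$$\widetilde F_a=\frac1s\sum_{r=1}^s\langle\xi_r,\mathbf Ga_{\mathcal T}\rangle^2>\tau_l.$$

4. *Subsample.* Draw a list $J_{l+1}$ of $M_{l+1}$ columns uniformly from $J_l$.

Finally, read every row in $U$ on $J_L$. A row *passes* if it has not failed at any level. Writing $\phi^{(l)}$ for the features of level $l$, its estimate is

$$
y(a)=\mathbb E_{J_L}a+\sum_{l=0}^{L-1}\big\langle\hat\theta_l(a),\ \mathbb E_{J_l}\phi^{(l)}-\mathbb E_{J_{l+1}}\phi^{(l)}\big\rangle. \tag{3}
$$

**Algorithm 2: Row means,** for a row set $S$ and confidence $\delta'$. Start with $U=S$ and $Q=1$. For batches $r=1,2,\dots$, until $U$ is empty:

1. Run $\lceil32\log(4|S|r^2/\delta')\rceil$ independent trials on $U$.
2. A row that passes at least half of the trials is *resolved*. Its estimate is the median over the trials it passed.
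3. If fewer than half of the rows in $U$ were resolved, multiply $Q$ by four. Remove the resolved rows from $U$.

**Algorithm 3: Correlated $k$-NN.** Start with $S=[n]$ and $S_{\rm close}=\emptyset$. In round $r=1,2,\dots$, let

$$\varepsilon=2^{-r-2},\qquad \delta_r=\delta/(4r^2),\qquad m_r=\lceil2\varepsilon^{-2}\log(2n/\delta_r)\rceil.$$

1. If $|S_{\rm close}|+|S|\le k+h$, return $S_{\rm close}\cup S$.
2. Pick any $i_0\in S$. Run Algorithm 2 on the rows $B_i=(A_i-A_{i_0})/\varepsilon$, $i\in S$, with $\beta=1/\varepsilon$ and $\delta'=\delta_r$. Multiply its outputs by $\varepsilon$ to get estimates $y_i$ of $d_i-d_{i_0}$.
3. Interrupt step 2 if it is about to exceed $|S|\min\{m,m_r\}$ reads of $B$, counted with repetition. In that case:
   - if $m_r<m$, let $y_i$ be the average of $m_r$ uniform samples of $A_i-A_{i_0}$;
   - otherwise, read the rows in $S$ fully, and return $S_{\rm close}$ with the best $k-|S_{\rm close}|$ of them.
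4. Let $y^*$ be the $(k-|S_{\rm close}|)$-th smallest estimate. Move the rows with $y_i<y^*-2\varepsilon$ from $S$ to $S_{\rm close}$, and delete those with $y_i>y^*+2\varepsilon$.

### 4.1 Computational Complexity of Each Trial

A trial reads at most $LQ+|U|(Lu+t)$ entries. We count arithmetic operations on real numbers, and charge $O(Mb^2)$ for the singular value decomposition of a $b\times M$ matrix with $b\le M$.

At levels $l\ge1$ we have $b\le Q/t\le\sqrt Q$. The features come from the decomposition of $\mathbf P$, at cost $O(Qb)$. The normal equations in step 2 are the same for all rows, and cost $O(ub^2+b^3)$, which is $O(Qb)$ up to logarithms.

The map $a_{\mathcal T}\mapsto\hat\theta_l(a)$ is linear. The $s$ test values and the level's term in (3) are therefore inner products of $a_{\mathcal T}$ with $s+1$ vectors that are computed once. Up to logarithmic factors, a trial takes time $|U|t+Q^{3/2}$.

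### 4.2 Guarantees and Optimality of the Correlated $k$-NN Algorithm

Define

$$
N=\Gamma+\sum_{i=1}^n\min\Big\{\sqrt{\Gamma_i}+\frac1{\Delta_i},\ \frac1{\Delta_i^2}\Big\}.
$$

**Theorem 1.** *The correlated $k$-NN algorithm is $\delta$-correct. On every input with $g>0$, with probability at least $1-\delta$, it reads*

$$\widetilde O\Big(\log(1/\delta)\,\min\Big\{N,\ \sum_i\min\{\Delta_i^{-2},m\}\Big\}\Big)$$

*entries and runs in time $\widetilde O\big((N+\Gamma^{3/2})\log(1/\delta)\big)$.*

The second expression in the minimum is the bound of LeJeune et al. The algorithm never reads more than $O(nm\log(2m))$ entries, so taking $\delta\le(nm)^{-2}$ also gives a bound in expectation. We next give three examples, each of which follows from Fact 4.

First, let $k=1$ and $h=0$. Link each row $i>1$ to its minimizer in (1). Every nonzero row of $V$ is a convex combination of the centered, gap-normalized differences along its path to row 1. Hence $\Gamma$ is at most the sum of the variance terms in (1). It can be much smaller. Suppose that all gaps are of order $g$, that $\Sigma$ has rank $O(\log n)$, and that all pairwise differences have variance of order one. Then (1) is at least of order $n/g^2$, while $N=\widetilde O(n/g+1/g^2)$.

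Second, every input satisfies $\Gamma_i\le4\gamma(A)^2/\Delta_i^2$, and therefore

$$
N\le\frac{4\gamma(A)^2}{g^2}+\big(1+2\gamma(A)\big)\sum_i\frac1{\Delta_i}. \tag{4}
$$

Suppose that $[\mathbf x]_j=\langle\mathbf u_j,\mathbf y\rangle$ and $[\mathbf x_i]_j=\langle\mathbf u_j,\mathbf y_i\rangle$, with $\|\mathbf u_j\|\le1$ and $\|\mathbf y\|,\|\mathbf y_i\|\le\frac12$. This includes the incoherent subspace model of LeJeune et al., in any dimension. Then $A_{ij}=\langle(\mathbf y_i-\mathbf y)^{\otimes2},\mathbf u_j^{\otimes2}\rangle$, so $\gamma(A)\le1$ and

$$N=O\Big(g^{-2}+\sum_i\Delta_i^{-1}\Big).$$

Third, let $A$ be the distance matrix of a set of diameter at most one in $\ell_1$ or $\ell_2$. Its smallest row mean identifies the medoid. We can write $A_{ij}=\|\psi_i-\psi_j\|^2$ in a Hilbert space, with $\psi_1=0$ (Schoenberg, 1938). Expanding the square gives $\gamma(A)\le4$, so the same bound holds for the number of distance evaluations. Kernel coresets offer another route in this case, but Algorithm 3 need not be told that the structure is present.

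We now turn to lower bounds. They hold for algorithms that choose entries adaptively and arbitrarily, even with knowledge of $\mathbf d$ and $\Sigma$.

**Theorem 2.** *There are universal constants $C_1,C_2$ for which the following holds. Let $h=0$, let $\mathbf d\in[0,1]^n$ have $g>0$, and let $\Sigma$ be any covariance matrix with diagonal entries at most one. Let $m\ge C_1g^{-2}\log(n/\delta)$ and $\kappa=C_2\sqrt{\log(nm/\delta)}$. Draw the $m$ columns of $Z$ independently from $\mathcal N(\mathbf d,\Sigma)$, and let $A_{ij}$ be $\frac12+Z_{ij}/\kappa$, truncated to $[0,1]$.*

*If a $\delta$-correct algorithm stops on $A$ within $T$ reads with probability at least $1/2$, then*

$$T\ge\tfrac1{180}\,\Gamma(\mathbf d,\Sigma)\log(1/\delta)-1 .$$

*Moreover, with probability at least $1-\delta$, the gaps of $A$ lie in $[\frac{3\Delta_i}{4\kappa},\frac{5\Delta_i}{4\kappa}]$ and the value of $\Gamma$ for $A$ is at most $15\,\Gamma(\mathbf d,\Sigma)$.*

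**Theorem 3.** *Let $h=0$ and consider any $\delta$-correct algorithm.*

*(a) On every input with $mg\ge1$, it reads at least $\frac{d_k}{11}\sum_{i>k}\Delta_i^{-1}$ entries in expectation. If also the query is the corner query and $\mathbf d\in[\frac14,\frac34]^n$, it reads at least $\frac1{88}\sum_i\Delta_i^{-1}$.*

*(b) Let $\mathbf d\in[\frac14,\frac34]^n$ have $g>0$, let $G\ge1$, and let $m\ge g^{-2}$ be a multiple of $2\lceil\sqrt G\rceil$. There is an input with distances exactly $\mathbf d$ and $\Gamma\le G$ on which the expected number of reads is at least a universal constant times*

$$N_G=\min\{G,H\}+\sum_i\min\big\{\sqrt G+\Delta_i^{-1},\ \Delta_i^{-2}\big\}.$$

For constant $\delta$, and up to logarithmic factors, the bounds match in three senses.

- **For every list of distances and every $G$** as in Theorem 3(b), the worst-case complexity over inputs with $\Gamma\le G$ is $N_G$, because $N\le N_G$ on those inputs.
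- **For every covariance matrix,** the algorithm is optimal on the Gaussian data of Theorem 2 up to an additive $n^2$. Indeed, $N\le2\Gamma+\sum_i\Delta_i^{-1}+n^2$, and the first two terms are necessary.
- **On each individual input** with $k=1$, $\gamma(A)=O(1)$, $d_1=\Omega(1)$, $mg\ge1$ and $\sum_i\Delta_i^{-1}\ge g^{-2}$, the algorithm is optimal by (4) and Theorem 3(a).

We do not claim optimality for $h>0$, or on every individual input. The running time also has the term $\Gamma^{3/2}$, which the lower bounds do not account for.

## 5 PROOF OF THEOREM 1

We begin with elementary properties of $\gamma$. Write $\|B_i\|_m^2=\mathbb E_{[m]}B_{ij}^2$.

**Fact 4.** *The following hold.*

*(i) If each row of $B'$ is a linear combination of rows of $B$ whose coefficients have absolute sum at most $c$, then $\gamma(B')\le c\,\gamma(B)$. Centering the rows does not increase $\gamma$, and $\gamma(B+B')\le\gamma(B)+\gamma(B')$.*

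*(ii) We have*
$$\max_i\|B_i\|_m^2\le\gamma(B)^2\le\min\Big\{\sum_i\|B_i\|_m^2,\ \operatorname{rank}(B)\max_i\|B_i\|_m^2\Big\}.$$

*(iii) Identity (2) holds.*

Fact 4 is proved in Section A.1. For a row $a$ and a level $l$ of a trial, let

$$
F_a(\theta)=\mathbb E_{J_l}(a_j-\langle\theta,\phi_j\rangle)^2+\|\theta\|^2/b .
$$

The weights $w_j$ make $\widehat F_a(\theta)$ an unbiased estimate of $F_a(\theta)$. The next lemma says that $b$ pilots predict a typical row with error $O(\gamma(B)/\sqrt b)$.

**Lemma 5.** *Let $a$ be a uniformly random row in $U$, independent of the trial. At every level,*

$$\mathbb E\sqrt{\min_\theta F_a(\theta)}\le\frac{2\gamma(B)}{\sqrt b}.$$

*Proof.* At level 0, take $\theta=0$ and use Fact 4(ii). Now let $l\ge1$. Put $\bar a=a_{J_l}/\sqrt{M_l}$ and

$$
\rho=\nu/b,\qquad \mathbf K'=(\mathbf K^2+\bar a\bar a^\top)^{1/2},\qquad \eta=\bar a^\top\mathbf K'^{+}\bar a,
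$$

where $+$ denotes the pseudoinverse. We first prove the deterministic bound

$$
\min_\theta F_a(\theta)\le\max\{\rho,\eta\}^2. \tag{5}
$$

If $\nu=0$, then $\eta=\|\bar a\|$ and $\theta=0$ suffices. Otherwise, the ridge regression formula gives

$$\min_\theta F_a(\theta)=\rho\,\bar a^\top(\mathbf K+\rho I)^{-1}\bar a.$$

Since $\bar a$ lies in the range of $\mathbf K'$, the Cauchy–Schwarz inequality gives $\bar a\bar a^\top\preceq\eta\mathbf K'$. Hence $\mathbf K'^2\preceq\mathbf K^2+\eta\mathbf K'$, and so

$$
(\mathbf K'-\tfrac\eta2I)^2\preceq\mathbf K^2+\tfrac{\eta^2}4I\preceq(\mathbf K+\tfrac\eta2I)^2 .
$$

The square root is operator monotone (Bhatia, 1997), and a symmetric matrix is dominated by its absolute value. It follows that $\mathbf K'\preceq\mathbf K+\eta I$.

Let $\rho'=\max\{\rho,\eta\}$. Then $\bar a\bar a^\top\preceq\eta(\mathbf K+\rho'I)$, which means $\bar a^\top(\mathbf K+\rho'I)^{-1}\bar a\le\eta$. The function $\lambda\mapsto\lambda\,\bar a^\top(\mathbf K+\lambda I)^{-1}\bar a$ is nondecreasing. Therefore $\min_\theta F_a(\theta)\le\rho'\eta$, which proves (5).

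It remains to bound $\mathbb E\rho$ and $\mathbb E\eta$. Take an optimal factorization $B_{ij}=\langle\mathbf p_i,\mathbf q_j\rangle$. The nuclear norm of a product is at most the product of the Frobenius norms, so

$$
\operatorname{tr}\mathbf K=\|\mathbf P\|_*/\sqrt{M_l}\le\sqrt b\,\big(\mathbb E_{J_l}\|\mathbf q_j\|^2\big)^{1/2}.
$$

Each element of $J_l$ is marginally uniform on $[m]$. Thus $\mathbb E\operatorname{tr}\mathbf K\le\gamma(B)\sqrt b$, and in the same way $\mathbb E\operatorname{tr}\mathbf K'\le\gamma(B)\sqrt{b+1}$. In particular, $\mathbb E\rho\le\gamma(B)/\sqrt b$.

Given $J_l$, the row $a$ and the $b$ pilots are exchangeable, and $\mathbf K'$ is a symmetric function of these $b+1$ rows. Their values of the quadratic form $\mathbf K'^+$ sum to $\operatorname{tr}(\mathbf K'^+\mathbf K'^2)=\operatorname{tr}\mathbf K'$. Hence

$$\mathbb E\eta=\frac{\mathbb E\operatorname{tr}\mathbf K'}{b+1}\le\frac{\gamma(B)}{\sqrt b}.$$

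Together with (5), this proves the lemma. ∎

**Lemma 6.** *In a trial with any budget $Q$, each fixed row $a$ satisfies*

$$\mathrm P\big[a\text{ passes and }|y(a)-\mathbb E_{[m]}a|>1\big]\le1/10 .$$

*If $Q\ge51200\,L^3\gamma(B)^2$, the expected fraction of rows in $U$ that fail is at most $1/8$.*

**Lemma 7.** *Let $\gamma=\gamma(B)$ and $\delta'\le1/25$. With probability at least $1-\delta'$, Algorithm 2 estimates all row means to within 1, and it does so with*

$$\big(\gamma^2+|S|(\gamma+\beta)\big)\log(1/\delta')$$

*reads and additional time $\gamma^3\log(1/\delta')$, up to factors polylogarithmic in $|S|$, $\beta$ and $2+\gamma$.*

These lemmas are proved in Sections A.2 and A.3. Given Lemma 7, we complete the proof as follows.

In round $r$, the uninterrupted run of Algorithm 2 violates Lemma 7 with probability at most $\delta_r$. By Hoeffding's inequality, the direct averages in step 3 err by more than $\varepsilon$ with probability at most $\delta_r$. Since $2\sum_r\delta_r<\delta$, we may assume that neither event occurs in any round.

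**Correctness.** We claim that every row in $S_{\rm close}$ has $d_i<d_k$, and that every deleted row has $d_i>d_k$. If this holds before a round, then the $(k-|S_{\rm close}|)$-th smallest mean in $S$ is $d_k$. Hence $y^*$ is within $\varepsilon$ of $d_k-d_{i_0}$, and step 4 preserves the claim. Both ways of returning therefore give a correct answer.

Algorithm 2 reads at least $|S|/\varepsilon$ entries. Once $1/\varepsilon>m$, it is interrupted and the algorithm returns. This holds on every run, including runs with ties, and gives the bound $O(nm\log(2m))$ stated above.

**Cost.** The rows that remain in $S$ after a round satisfy $|d_i-d_k|\le4\varepsilon$. If the next round gets past step 1, then one of them has index greater than $k+h$, so $g\le4\varepsilon$ as well. The next round halves $\varepsilon$. Consequently, whenever step 2 is run,

$$
\Delta_i\le8\varepsilon\quad\text{for all }i\in S. \tag{6}
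$$

This also holds in the first round, where $\varepsilon=1/8$. In particular, there are $O(\log(2/g))$ rounds.

Fix $i\in S$. By (6), each centered row of $B$ is a combination of two rows of the matrix defining $\Gamma_i$, with coefficients of absolute value at most 8. The row means of $B$ are at most 16 in absolute value. Fact 4 gives

$$\gamma(B)\le16\sqrt{\Gamma_i}+16\quad\text{for every }i\in S.$$

A round reads at most a constant times the smaller of the cost in Lemma 7 and the threshold in step 3. Up to a factor $\widetilde O(\log(1/\delta))$, this is

$$
\min\Big\{\Gamma+|S|\Big(\min_{i\in S}\sqrt{\Gamma_i}+\frac1\varepsilon\Big),\ |S|\min\{\varepsilon^{-2},m\}\Big\}.
$$

By (6), this is at most a constant times $N$, and at most a constant times $\sum_i\min\{\Delta_i^{-2},m\}$. Summing over the rounds bounds the number of reads.

By Section 4.1 and Lemma 7, the remaining time is $\widetilde O((\Gamma^{3/2}+1/g)\log(1/\delta))$, where $1/g$ covers the preparation of an interrupted trial. Since $1/g\le N$, the theorem follows. ∎

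## 6 PROOF OF THEOREM 2

Write $Z_{ij}=d_i+\langle\mathbf c_i,\xi_j\rangle$, where the $\xi_j$ are independent standard Gaussian vectors and $\|\mathbf c_i\|\le1$. We halt the algorithm after $T$ reads. We also let it see $Z_{ij}$ whenever it reads $A_{ij}$, which can only help it.

Let $\Pi_j$ be the orthogonal projection onto the span of those $\mathbf c_i$ for which entry $(i,j)$ has been read at the end. Put

$$\Lambda=\mathbb E\sum_j\Pi_j .$$

Each read raises the rank of one projection by at most one, so $\operatorname{tr}\Lambda\le T$.

Consider an alternative in which every $\xi_j$ has mean $\zeta$. A read in column $j$ either reveals nothing new, or reveals $\langle\mathbf e,\xi_j\rangle$ for a unit vector $\mathbf e$ orthogonal to the directions already seen in that column. Given the past, this value is $\mathcal N(0,1)$ under the original law and $\mathcal N(\langle\mathbf e,\zeta\rangle,1)$ under the alternative. By the chain rule, the divergence between the two laws of the transcript is

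$$
\mathrm{KL}=\tfrac12\,\zeta^\top\Lambda\zeta . \tag{7}
$$

Let $\Lambda'=\Lambda+\mathbf c_k\mathbf c_k^\top+\lambda I$ with $\lambda>0$, and write $|\mathbf v|^2=\mathbf v^\top\Lambda'^{-1}\mathbf v$. Define

$$
\sigma=\max_{i\le k<i'}\frac{|\mathbf c_{i'}-\mathbf c_i|}{d_{i'}-d_i}.
$$

For $i>k$ we have $|\mathbf v_i|\le\sigma$. For $i\le k$, the triangle inequality through $\mathbf c_{k+1}$ gives

$$|\mathbf c_i-\mathbf c_k|\le\sigma(d_{k+1}-d_i)+\sigma g\le3\sigma\Delta_i.$$

So $|\mathbf v_i|\le3\sigma$ for all $i$. Taking $\mathbf R=3\sigma\Lambda'^{1/2}$ in (2) yields

$$
\Gamma(\mathbf d,\Sigma)\le9\sigma^2(T+1+\lambda n). \tag{8}
$$

It therefore suffices to show that $\sigma^2\le20/\log(1/\delta)$ and to let $\lambda\to0$.

Suppose instead that $\sigma^2>20/\log(1/\delta)$. Let $(i,i')$ attain the maximum, and put

$$
\mathbf v=\frac{\mathbf c_{i'}-\mathbf c_i}{d_{i'}-d_i},\qquad \zeta=-\frac{2\Lambda'^{-1}\mathbf v}{\sigma^2}.
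$$

Then

$$\zeta^\top\Lambda'\zeta=4/\sigma^2<\tfrac15\log(1/\delta). \tag{9}$$

The alternative means $d'_l=d_l+\langle\mathbf c_l,\zeta\rangle$ satisfy $d'_{i'}-d'_i=-(d_{i'}-d_i)\le-g$. They are also bounded. Indeed, (9) gives $|\langle\mathbf c_k,\zeta\rangle|\le\sqrt{\log(1/\delta)}$, and the Cauchy–Schwarz inequality gives

$$|\langle\mathbf c_l-\mathbf c_k,\zeta\rangle|\le3\sigma\Delta_l\cdot\frac2\sigma\le6.$$

Call $Z$ *regular* if no entry is truncated and every row average is within $g/8$ of its expectation. For large enough $C_1$ and $C_2$, Gaussian tail bounds show that $Z$ is regular with probability at least $1-\delta/2$ under both laws. For regular $Z$, the set $[k]$ is the only correct answer under the original law, and it is incorrect under the alternative.

Let $\mathcal E$ be the event that the algorithm returns $[k]$ within $T$ reads. Its probability is $p\ge\frac12-2\delta\ge0.42$ under the original law, and $p'\le2\delta$ under the alternative. By the data-processing inequality,

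$$
\mathrm{KL}\ge p\log\frac1{p'}-\log2\ge0.42\log\frac1{2\delta}-\log2\ge\frac1{10}\log\frac1\delta ,
$$

where the last step uses $\delta\le1/25$. This contradicts (7) and (9), which proves the lower bound.

For the last assertion, suppose that $Z$ is regular under the original law. Its row averages, and hence their order statistics, are within $g/8$ of those of $\mathbf d$. The gaps $\widehat\Delta_i$ of $A$ thus satisfy $|\kappa\widehat\Delta_i-\Delta_i|\le g/4$, as claimed.

The row $k'$ with the $k$-th smallest average has $|d_{k'}-d_k|\le g/4$, so $\Delta_{k'}=g$. Take an optimal factorization in (2), and let $\bar\xi=\mathbb E_{[m]}\xi_j$. The matrix $V$ of the input $A$ has entries

$$
\Big\langle\frac{\Delta_i\mathbf p_i-g\,\mathbf p_{k'}}{\kappa\widehat\Delta_i},\ \mathbf R(\xi_j-\bar\xi)\Big\rangle ,
$$

and the first vector has norm at most $8/3$. The value of $\Gamma$ for $A$ is therefore at most $\frac{64}9\,\mathbb E_{[m]}\|\mathbf R\xi_j\|^2$.

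For nonnegative weights $\alpha_r$ and independent $\chi^2_1$ variables $X_r$, Lemma 1 of Laurent and Massart (2000) states that

$$\mathrm P\Big[\sum_r\alpha_r(X_r-1)>2\|\alpha\|_2\sqrt x+2\|\alpha\|_\infty x\Big]\le e^{-x}.$$

With $x=m/8$, this gives $\mathbb E_{[m]}\|\mathbf R\xi_j\|^2\le2\|\mathbf R\|_F^2$ except with probability $e^{-m/8}\le\delta/2$. Since $128/9<15$, the proof is complete. ∎

## 7 PROOF OF THEOREM 3

Let $T_i$ be the number of reads in row $i$.

**Part (a).** Fix $i>k$. We may assume $d_k>0$. Let $p=\min\{1,8\Delta_i/d_k\}$, and set each entry of row $i$ to zero independently with probability $p$. This replaces coordinates of $\mathbf x_i$ by those of $\mathbf x$, so the result is a valid input.

If $p=1$, the new mean is below $d_k$. Otherwise the removed mass $X$ satisfies $\mathbb EX\ge8m\Delta_i\ge8$ and $\operatorname{Var}X\le\mathbb EX$. By Chebyshev's inequality, $X>m\Delta_i$ with probability at least $5/6$. In that case the new mean is below $d_k$, and $[k]$ is an incorrect answer.

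Run the algorithm on both inputs with the same random bits. The runs agree unless the original run reads a modified entry, which has probability at most $p\,\mathbb ET_i$. Hence

$$1-\delta\le\delta+\tfrac16+p\,\mathbb ET_i,$$

and so $\mathbb ET_i\ge3/(4p)\ge d_k/(11\Delta_i)$.

For the corner query, the same argument applies to the matrix $1-A$ with $n-k$ in place of $k$. For $i\le k$, it gives

$$\mathbb ET_i\ge\frac{1-d_{k+1}}{11(d_{k+1}-d_i)}.$$

Since $d_{k+1}-d_i\le2\Delta_i$, when $\mathbf d\in[\frac14,\frac34]^n$ we obtain

$$
\mathbb ET_i\ge\frac1{88\Delta_i}\quad\text{for every }i. \tag{10}
$$

**Part (b).** Use the corner query. Let $r$ be an even divisor of $m$, and choose numbers $0\le t_i\le\min\{r,\Delta_i^{-2}\}$. Let row $k$ be constant and equal to $d_k$. For $i\ne k$, let

$$
A_{ij}=d_i+\tfrac14\Delta_i\sqrt{t_i}\ \chi_i(j\bmod r),
$$

where the $\chi_i\in\{\pm1\}^r$ are independent and uniform among the vectors with sum zero. The entries lie in $[0,1]$ and the row means are exactly $\mathbf d$. By Fact 4(ii),

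$$
\Gamma\le\tfrac1{16}\min\Big\{\sum_it_i,\ r\max_it_i\Big\}. \tag{11}
$$

We claim that $\mathbb ET_i\ge c\,t_i$ for all $i\ne k$, with a universal $c>0$. For $t_i<1600$, this follows from (10). Otherwise, let

$$f=\lfloor4r/\sqrt{t_i}\rfloor+1\le5r/\sqrt{t_i}\le r/8.$$

As an alternative, let $\chi_i$ be uniform among the vectors with $r/2+f$ positive signs if $i<k$, or with $r/2-f$ positive signs if $i>k$. This moves the mean of row $i$ by more than $2\Delta_i$, so $[k]$ becomes incorrect.

Halt the algorithm if it is about to see more than $t_i/1600\le r/8$ distinct signs of $\chi_i$. Until then, the next sign is positive with conditional probability $p\in[\frac37,\frac47]$ under the original law. Under the alternative, this probability is some $p'$ with $|p-p'|\le8f/(7r)\le\frac17$. Each new sign therefore contributes at most

$$\frac{(p-p')^2}{p'(1-p')}\le6.4\,(f/r)^2\le\frac{160}{t_i}$$

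to the divergence. The total divergence is at most $1/10$, so by Pinsker's inequality the total variation distance is less than $1/4$.

Under the original law, the algorithm thus returns $[k]$ before being halted with probability at most $\delta+\frac14$. It is halted with probability at least $1-2\delta-\frac14\ge\frac12$, which proves the claim.

We apply the claim with two choices of parameters:

- $r=2\lceil\sqrt G\rceil$ and $t_i=\min\{\sqrt G,\Delta_i^{-2}\}$;
- $r=m$ and $t_i=\min\{G,H\}/(H\Delta_i^2)$.

In both cases (11) gives $\Gamma\le G$. Omitting row $k$ loses at most a factor of two, because $t_k=t_{k+1}$. By averaging, we obtain inputs that require a constant times $\sum_i\min\{\sqrt G,\Delta_i^{-2}\}$ reads and a constant times $\min\{G,H\}$ reads, respectively. Both inputs also satisfy (10). The sum of these three quantities is at least $N_G$, so one of the two inputs proves the theorem. ∎

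## A PROOFS OF LEMMAS AND FACTS

### A.1 Proof of Fact 4

For (i), apply the linear combinations to the vectors $\mathbf p_i$ and rescale. To center the rows, subtract their average from the vectors $\mathbf q_j$. For the triangle inequality, take optimal factorizations with values $\gamma,\gamma'>0$, let $\alpha=\gamma/(\gamma+\gamma')$, and use the vectors

$$\big(\sqrt\alpha\,\mathbf p_i,\ \sqrt{1-\alpha}\,\mathbf p_i'\big)\quad\text{and}\quad\big(\mathbf q_j/\sqrt\alpha,\ \mathbf q'_j/\sqrt{1-\alpha}\big).$$

The lower bound in (ii) is the Cauchy–Schwarz inequality. For the first upper bound, let the $\mathbf p_i$ be the standard basis vectors. For the second, expand the rows in a basis $f_1,\dots,f_r$ of their span that is orthonormal for $\|\cdot\|_m$, and take $\mathbf q_j=\max_i\|B_i\|_m\cdot(f_1(j),\dots,f_r(j))$.

For (iii), regard each coordinate of $\mathbf q_j$ as a function of $j$. Projecting these functions onto the span of the rows of $V$ preserves the factorization and does not increase its value. The rows of $V$ have the same Gram matrix as the vectors $\mathbf v_i$, so the two spans are isometric. This identifies the two minimization problems. ∎

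### A.2 Proof of Lemma 6

We use the following case of the matrix Chernoff bound (Tropp, 2012, Theorem 1.1). Let $X_1,\dots,X_u$ be independent positive semidefinite $D\times D$ matrices with mean $I$ and norm at most $\lambda$. Then their average dominates $I/2$, except with probability at most $De^{-u/(8\lambda)}$.

Fix a row $a$ and a level $l$. Condition on $J_l$ and the features, and write $\tau=\tau_l$. Let

$$\mathbf z_j=\sqrt{w_j}\,\big(a_j/\sqrt\tau,\ \sqrt b\,\phi_j\big).$$

Since $M_{l+1}\ge t\ge\max\{\beta,b\}$, we have

$$
\|\mathbf z_j\|^2\le2\max\{\beta^2/\tau,\ b\}\le200Lt .
$$

Let $\mathbf W\succeq I$ be the expectation of $\mathbf z_j\mathbf z_j^\top+I$ under the sampling law of step 2. Apply the Chernoff bound to the matrices $\mathbf W^{-1/2}(\mathbf z_j\mathbf z_j^\top+I)\mathbf W^{-1/2}$, with $\lambda=201Lt$ and $D\le2t$. By the choice of $u$, except with probability $1/(40L)$,

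$$\mathbb E_{\mathcal T}[\mathbf z_j\mathbf z_j^\top+I]\succeq\mathbf W/2.$$

Evaluating both sides at the vector $(\sqrt\tau,-\theta/\sqrt b)$ gives

$$
F_a(\theta)+\tau\le2\big(\widehat F_a(\theta)+\tau\big)\quad\text{for all }\theta. \tag{12}
$$

Given $\mathcal T$, the statistic $\widetilde F_a$ is $\min_\theta\widehat F_a(\theta)$ times a $\chi^2_s/s$ variable. Hence $\min_\theta\widehat F_a(\theta)\le2\widetilde F_a$, except with probability $e^{-s/16}\le1/(40L)$.

Combine this with (12) and take a union bound over the levels. Outside an event of probability $1/20$, if $a$ passes, then

$$
e_l:=\mathbb E_{J_l}\big(a_j-\langle\hat\theta_l(a),\phi^{(l)}_j\rangle\big)^2\le5\tau_l\quad\text{for every }l. \tag{13}
$$

By (3), the error of the estimate telescopes:

$$
y(a)-\mathbb E_{[m]}a=\sum_{l=0}^{L-1}D_l,\qquad D_l=\big(\mathbb E_{J_{l+1}}-\mathbb E_{J_l}\big)\big(a_j-\langle\hat\theta_l(a),\phi_j^{(l)}\rangle\big).
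$$

Condition on everything before $J_{l+1}$ is drawn. Then $e_l$ is determined, and $D_l$ has mean zero and variance at most $e_l/M_{l+1}$. The terms $D_l\mathbf 1\{e_l\le5\tau_l\}$ are therefore martingale differences, and their sum has second moment at most

$$\sum_l\frac{5\tau_l}{M_{l+1}}=\frac1{20}.$$

By Chebyshev's inequality, this sum exceeds 1 in absolute value with probability at most $1/20$. It equals the error whenever (13) holds. This proves the first assertion.

For the second, let $a$ be uniform in $U$. Given $a$, $J_l$ and the features,

$$\mathbb E\widetilde F_a=\mathbb E\min_\theta\widehat F_a(\theta)\le\min_\theta F_a(\theta).$$

At every level $bM_{l+1}\ge Q/2$. Markov's inequality, Jensen's inequality and Lemma 5 now give

$$
\mathrm P[\widetilde F_a>\tau_l]\le\frac{\mathbb E\sqrt{\widetilde F_a}}{\sqrt{\tau_l}}\le\frac{2\gamma(B)}{\sqrt{b\tau_l}}\le2\gamma(B)\sqrt{\frac{200L}{Q}} .
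$$

The sum over the $L$ levels is at most $1/8$ when $Q\ge51200\,L^3\gamma(B)^2$. ∎

### A.3 Proof of Lemma 7

Consider batch $r$, which has $R$ trials, and condition on the earlier batches. If a resolved row has an estimate with error greater than 1, then it passed with such an error in at least $R/4$ trials. By Lemma 6 and Hoeffding's inequality, this has probability at most $e^{-2(0.15)^2R}\le e^{-R/32}$.

Since $L\le1+\log_2\sqrt Q$, there is a power of four

$$Q^*=O\big((1+\gamma^2)\log^3(2+\gamma)\big)$$

that satisfies the condition of Lemma 6. Suppose that $Q=Q^*$. The fraction of failing rows, averaged over the $R$ trials, exceeds $1/4$ with probability at most $e^{-R/32}$, again by Hoeffding's inequality. When it does not, fewer than half of the rows fail in more than half of the trials. Then $U$ is at least halved and $Q$ does not increase.

The bad events of batch $r$ have total probability at most $(|S|+1)e^{-R/32}\le\delta'/(2r^2)$, and these probabilities sum to less than $\delta'$.

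If no bad event occurs, all estimates are accurate and $Q\le Q^*$ throughout. Every batch either multiplies $Q$ by four or halves $U$, so there are at most $\log_4Q^*+\log_2|S|+1$ batches. The bounds on reads and time follow from Section 4.1, with $t\le\sqrt{Q^*}+\beta$. ∎
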